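\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\So}{\mathfrak{so}}
\newcommand{\Sp}{\mathfrak{sp}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{df}[theorem]{Definition}

\begin{document}

\title{Group gradings on diagonal simple Lie algebras}
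\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Keywords:} graded algebra, locally simple Lie algebra, locally matrix algebra, dimension module}
\thanks{{\em 2020 Mathematics Subject Classification:} Primary 17B70; Secondary 16E20, 16W50, 17B65.}

\begin{abstract}
Over an algebraically closed field of characteristic zero, we classify all group gradings on the diagonal direct limits of classical simple Lie algebras and on the locally matrix algebras of countable dimension. The complete invariant is a scaled ordered module over a ring that depends only on the group, and we determine which modules occur. For finite groups, the answer is expressed through flat modules over rings of finite rank.
\end{abstract}

\maketitle

\section{Introduction}

The paper \cite{BBK} of Bahturin, Bre\v{s}ar and Kochetov classifies the gradings by abelian groups on the finitary simple Lie algebras. Only three of these algebras have countable dimension, namely $\Sl(\infty)$, $\So(\infty)$ and $\Sp(\infty)$, and they belong to a much larger family. Let $\FF$ be an algebraically closed field of characteristic zero. An embedding $\frg_1\to\frg_2$ of classical simple Lie algebras is {\em diagonal} if the natural $\frg_2$-module is a direct sum of natural, conatural and trivial $\frg_1$-modules. An infinite-dimensional union of a sequence of such embeddings is a {\em diagonal locally simple Lie algebra}. There is a continuum of these algebras, and they were classified by Baranov and Zhilinskii \cite{BZh}. A typical one is $\Sl(2^\infty)$, the commutator algebra of the locally matrix algebra $M_{2^\infty}(\FF)$ obtained by iterating $x\mapsto\mathrm{diag}(x,x)$. Our goal is to classify all gradings on all diagonal locally simple Lie algebras.

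The method of \cite{BBK} rests on minimal one-sided ideals, which exist only in the finitary case. Bahturin and Zaicev had already observed that the finitary description fails for $M_{2^\infty}(\FF)$ \cite[Remark 1]{BZ}. Later results concern associative algebras whose gradings are {\em assumed} to be direct limits of a special form. Hazrat \cite[Theorem 5.2.4]{Ha} classified the limits of direct sums of matrix algebras with elementary gradings over a fixed graded field, and involutions were added in \cite{HV}. The closest work is that of Kochetov and Yasumura \cite{KY}, who classify the direct limits of graded matrix algebras for a finite abelian group. For $C^*$-algebras, actions of inductive limit type are classified in \cite{HR} and \cite{CHJ}. In that setting the assumption is a real restriction: by a theorem of Blackadar \cite{Bl}, the completion of $M_{2^\infty}(\mathbb{C})$ has an automorphism of order $2$ that is not of this type.

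In Section \ref{sAssoc}, we show that no assumption is needed in algebra. {\em Every grading by an abelian group on a locally semisimple Lie algebra, diagonal or not, is a direct limit of gradings on finite-dimensional semisimple subalgebras} (Theorem \ref{local}). The same holds for associative algebras and arbitrary groups. We then attach to the group $G$ a ring $\Lambda_G$, built from bimodules over twisted group algebras of its finite subgroups. Each graded locally semisimple associative algebra, with or without involution, gives a scaled ordered module over the corresponding ring. In countable dimension this invariant is complete (Theorem \ref{iso}), and we find its range (Theorem \ref{range}).

In Section \ref{sFinite}, we make the range explicit for finite $G$ (Theorem \ref{finite}). Apart from finitely many discrete choices, a grading on a non-finitary locally matrix algebra is given by a flat module, a homomorphism with dense image from this module to a finite-dimensional real space, and a scale. These play the roles that the Steinitz numbers, the symmetry index and the density index play in \cite{BZh}.

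Section \ref{sHom} relates Lie and associative isomorphisms, and Section \ref{sLie} gives the classification of gradings on diagonal Lie algebras (Theorem \ref{main}). As an illustration, we list all $\ZZ_2$-gradings on $\Sl(2^\infty)$ (Corollary \ref{Z2}). The list involves every countable torsion-free $\ZZ[\frac12]$-module, and the modules of rank at least $2$ give gradings that are not limits of gradings on finite-dimensional simple algebras. So already for $\ZZ_2$ most gradings lie outside the class considered in \cite{KY}. We do not treat positive characteristic, and for non-diagonal Lie algebras we prove only Theorem \ref{local}.

Several of our tools are known. Invariant Wedderburn and Levi factors go back to \cite{Mo,Ta,SVO}. What we need in addition is a graded factor that contains a prescribed non-semisimple subalgebra. The proof of Theorem \ref{iso} is Elliott's intertwining argument \cite{El}, and Definition \ref{df:dim} is Shen's criterion from \cite{EHS}, stated over $\Lambda_G$. The idea of testing an algebra against all Morita types of building blocks appears in \cite{GH} for real algebras and in \cite{CHJ} for actions of fusion categories. Proposition \ref{extend} is a case of Herstein's Lie isomorphism problem (see \cite{FI} and \cite{BBZ}), for which we include a short direct proof.

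\section{Generalities on gradings}

Throughout, $\FF$ is algebraically closed of characteristic zero. Associative algebras and their homomorphisms need not be unital. An associative or Lie algebra is {\em locally semisimple} if each finite subset lies in a finite-dimensional semisimple subalgebra. This notion always refers to the ungraded algebra.

Let $G$ be a group with identity $e$. A {\em $G$-grading} on an algebra $U$ is a decomposition $U=\bigoplus_{g\in G}U_g$ with $U_gU_h\subset U_{gh}$. Two gradings are {\em isomorphic} if an automorphism carries each component of the first onto the component of the same degree of the second. The support of a grading on a simple Lie algebra generates an abelian group \cite[Proposition 1.12]{EK}. For algebras of countable dimension, there is also no loss in taking $G$ countable.

If $G$ is abelian, each character $\chi\colon G\to\FF^\times$ defines an automorphism of $U$, acting on $U_g$ by $\chi(g)$. Characters separate the elements of $G$, so a subspace is graded if and only if it is stable under all these automorphisms.

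We treat graded associative algebras in two parallel cases.
\begin{enumerate}
\item[(P)] The {\em plain case}: $G$ is arbitrary and there is no further structure.
\item[(I)] The {\em involutive case}: $G$ is abelian and each algebra has an $\FF$-linear involution $*$ that preserves the homogeneous components.
\end{enumerate}
In case (I), graded subalgebras, ideals and homomorphisms are required to respect $*$, and ``graded simple'' is understood accordingly. A graded associative algebra will be called {\em matricial} if it is finite-dimensional and semisimple as an ungraded algebra. It is then the direct sum of its graded simple {\em components}.

\section{Graded locally semisimple algebras}\label{sAssoc}

\subsection{A structure theorem}

\begin{theorem}\label{local}
Let $U$ be either a graded associative algebra as in \emph{(P)} or \emph{(I)}, or a Lie algebra graded by an abelian group. If $U$ is locally semisimple, then every finite subset of $U$ lies in a finite-dimensional semisimple graded subalgebra.
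\end{theorem}

\begin{proof}
Since $U$ is locally finite, the given subset lies in a finite-dimensional graded subalgebra $B$. Choose finite-dimensional subalgebras $B\subset S\subset C$ with $S$ semisimple and $C$ graded. We will find a semisimple graded subalgebra between $B$ and $C$.

The radical $J$ of $C$ is graded. In the Lie case this holds because $J$ is stable under automorphisms. In the associative case $J$ is the kernel of the trace form of the left regular representation, and $C_g$ is orthogonal to $C_h$ unless $gh=e$.

Next, $J$ has a graded complementary subalgebra $S_0$. Suppose first that $J^2=0$, and let $s\colon C/J\to C$ be a homomorphism splitting the quotient map. For $a$ of degree $g$, let $s'(a)$ be the component of $s(a)$ of degree $g$. The other components lie in $J$. Comparing components in $s(ab)=s(a)s(b)$ shows that $s'$ is again a splitting homomorphism. The splitting homomorphisms form an affine space, so in case (I) we may average $s'$ with $a\mapsto s'(a^*)^*$. In general, apply this to $C/J^2$ and use induction for the preimage of the complement obtained. Let $\pi\colon C\to S_0$ be the projection along $J$. It is a graded homomorphism.

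Suppose $U$ is associative. By the Wedderburn--Malcev theorem, there is $n\in J$ with $(1+n)S(1+n)^{-1}\subset S_0$, where an identity is adjoined if necessary. This conjugation is trivial modulo $J$, so
\[
(1+n)b=\pi(b)(1+n)\quad\mbox{for all}\quad b\in B.
\]
Take $b$ homogeneous and compare the components of degree $\deg b$. We obtain $ub=\pi(b)u$ for $u=1+n_e$, where $n_e\in J$ is the component of $n$ of degree $e$. Thus $B\subset u^{-1}S_0u$, which settles case (P). In case (I), applying $*$ gives $bu^*=u^*\pi(b)$, so $u^*u$ commutes with $B$. Replace $u$ by $u(u^*u)^{-1/2}$, defined by the binomial series. Then $u^*=u^{-1}$, and $u^{-1}S_0u$ is also stable under $*$.

Suppose $U$ is a Lie algebra. The graded ideal $N=[C,J]$ acts nilpotently on $C$ and is a group under the Campbell--Hausdorff product $\circ$. By the Levi--Malcev theorem \cite[I.6.8]{Bou}, some $\exp(\ad n)$ with $n\in N$ carries $S$ into $S_0$. Hence the set
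\[
Y=\{n\in N\;|\;\exp(\ad n)\,b=\pi(b)\mbox{ for all }b\in B\}
\]
is nonempty. It is stable under characters, and it is a coset $n\circ Z$, where $Z$ is the centralizer of $B$ in $N$. Note that $Z$ is graded.

Let $N^k$ be the terms of the lower central series. Suppose $n\in Y\cap(N_e+N^k)$, which is automatic for $k=1$, and put $m=n-n_e\in N^k$. For each character $\chi$, the element $(-n)\circ\chi(n)$ lies in $Z$. It is congruent to $\chi(m)-m$ modulo $N^{k+1}$, because $N^k$ is central modulo $N^{k+1}$. So $\chi(m)-m$ lies in the graded subspace $(Z\cap N^k)+N^{k+1}$. As $m_e=0$, this subspace contains $m$. Choose $z\in Z\cap N^k$ congruent to $m$. Then $n\circ(-z)\in Y\cap(N_e+N^{k+1})$. By induction, $Y$ contains some $n$ of degree $e$, and $\exp(-\ad n)S_0$ is the required subalgebra.
\end{proof}

Until the end of Section \ref{sFinite}, all algebras are associative and $G$ is countable. References to forms and involutions are to be ignored in case (P).

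\begin{lemma}\label{chain}
A graded simple, locally semisimple algebra $R$ of countable dimension is the union of matricial graded subalgebras $B_1\subset B_2\subset\cdots$ such that each component of $B_n$ has a nonzero projection to each component of $B_{n+1}$.
\end{lemma}

\begin{proof}
Theorem \ref{local} gives an exhausting chain with $B_1\ne0$. Replace $B_n$ by its ideal generated by $B_1$. The union is a nonzero graded ideal, so it is still $R$. A component $C$ of $B_n$ generates $R$ as an ideal. Hence, for large $m$, the ideal $B_mCB_m$ contains $B_1$ and equals $B_m$. Now pass to a subsequence.
\end{proof}

\subsection{Correspondences and the ring $\Lambda_G$}

Let $A$ and $B$ be matricial. By a {\em bimodule} we mean a finite-dimensional unital graded $(A,B)$-bimodule, and maps of bimodules preserve degrees. Bimodules are completely reducible, since the degree-preserving part of an ungraded bimodule projection onto a graded subbimodule is again such a projection.

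In case (P), a {\em correspondence} from $A$ to $B$ is any bimodule. In case (I), it is a bimodule $X$ that admits a nondegenerate symmetric bilinear form satisfying
\begin{equation}\label{eq:form}
(X_g,X_h)=0\;\mbox{ if }gh\ne e,\qquad (axb,y)=(x,a^*yb^*).
\end{equation}
The form is not part of the structure. Let $V(A,B)$ be the monoid of isomorphism classes of correspondences under direct sum.

\begin{lemma}\label{forms}
The commutative monoid $V(A,B)$ is free, and distinct basis elements have no common simple constituent. If $X$ and $X\oplus Y$ are correspondences, then so is $Y$. In case \emph{(I)}, any two forms on a correspondence differ by a bimodule automorphism.
\end{lemma}

\begin{proof}
Only case (I) needs proof. Let $X'$ be the dual space of $X$, made an $(A,B)$-bimodule by means of the involutions. Nondegenerate forms satisfying \eqref{eq:form} correspond to isomorphisms $X\to X'$. By Schur's Lemma, a simple bimodule $S\cong S'$ has one such form up to a scalar, and it is symmetric or skew. So $X$ is a correspondence if and only if $S$ and $S'$ always have the same multiplicity in $X$, and this multiplicity is even when $S$ has a skew form. The basis therefore consists of the bimodules $S$ with a symmetric form and the bimodules $S\oplus S'$ for the remaining $S$. This proves the first two assertions.

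Given one form on $X$, any other is $(x,qy)$ for a self-adjoint automorphism $q$. Some polynomial in $q$ is a square root of $q$, and it is the required isometry.
\end{proof}

Let $\tr$ be the trace of the regular representation of $B$. The form $\tr(xy)$ is symmetric and nondegenerate. Moreover, $\tr$ is $*$-invariant and vanishes on $B_g$ for $g\ne e$. A graded homomorphism $f\colon A\to B$ gives the correspondence $f(1)B$, with the form $\tr(x^*y)$. The dual space of a correspondence $X$, with its usual $(B,A)$-bimodule structure, is a correspondence $X^\vee$ from $B$ to $A$. The traces identify it with $\Hom_B(X,B)$ and with $\Hom_A(X,A)$.

The tensor product $X\ot_BY$ of correspondences is a correspondence. Indeed, the formula $\tr(h(x,x')b)=(x,x'b)$ defines a nondegenerate Hermitian form $h\colon X\times X\to B$, and we set
\[
(x\ot y,\,x'\ot y')=(y,\,h(x,x')y').
\]
This form is nondegenerate because $X$ is projective over $B$. Composition of homomorphisms agrees with the tensor product.

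Call $A$ and $B$ {\em equivalent} if there is a correspondence between them that is invertible for the tensor product. A {\em type} is an equivalence class of graded simple matricial algebras. Choose a representative $A_\tau$ of each type $\tau$, with $A_0=\FF$.

The types are described by \cite[Theorems 3.3 and 3.16]{BBK}. In case (P), a graded simple matricial algebra is $\End_D(U)$, where $D$ is a graded division algebra and $U$ is a graded $D$-module. It is equivalent to $D$, which is a twisted group algebra of a finite subgroup $T\subset G$. In case (I), we have either $\End_D(U)\times\End_D(U)^{\op}$ with the exchange involution, or $\End_D(U)$ with the involution adjoint to a homogeneous Hermitian or skew-Hermitian form over $D$. In the latter case the type depends only on $D$, its involution, and the degree and sign of the form. Indeed, two such algebras are corners $pEp$ of $E=\End_D(U_1\oplus U_2)$ for symmetric idempotents $p\in E_e$, and $pE$ is an equivalence. Each $T$ carries only finitely many $D$, each with finitely many involutions. Also, a simple bimodule is a quotient of $A\ot\FF g\ot B$ for some $g\in G$. So there are countably many types, each $V(A,B)$ has countable rank, and both numbers are finite if $G$ is finite.

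\begin{df}
The ring $\Lambda=\Lambda_G$ is the Grothendieck group of the monoid $\Lambda^+=\bigoplus_{\sigma,\tau}V(A_\sigma,A_\tau)$. The product of two correspondences is their tensor product if they are composable, and zero otherwise.
\end{df}

The ring $\Lambda$ has a distinguished basis, which contains the orthogonal idempotents $1_\tau=[A_\tau]$. All simple graded modules over $\End_D(U)$ are shifts of one another. In the exchange case, the form shows that the two halves of a correspondence have equal dimension. Therefore:
\begin{equation}\label{eq:free}
\parbox{0.8\textwidth}{As an ungraded one-sided module over a graded simple algebra, a correspondence is a rational multiple of the regular module.}
\end{equation}
It follows that
\[
d(X)=\frac{\dim X}{\sqrt{\dim A_\sigma\dim A_\tau}},\qquad X\in V(A_\sigma,A_\tau),
\]
is multiplicative on composable pairs. In particular, a product of nonzero composable correspondences between graded simple algebras is nonzero.

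\subsection{Isomorphisms}

An {\em ordered module} is a left $\Lambda$-module $M=\bigoplus_\tau1_\tau M$ with a submonoid $M^+$ such that $\Lambda^+M^+\subset M^+$, $M^+-M^+=M$ and $M^+\cap-M^+=0$. We call it {\em free} if it is a finite direct sum of modules $\Lambda1_\tau$ with the cones $\Lambda^+1_\tau$. A homomorphism is {\em positive} if it maps cone into cone.

For matricial $B$, let $K(B)$ be the ordered module with cone $\bigoplus_\sigma V(A_\sigma,B)$. It is free, with a summand $\Lambda1_\tau$ for each component of type $\tau$. Let $u_B\in1_0K(B)$ be the class of $B$ as a correspondence from $\FF$ to $B$. A graded homomorphism $f\colon A\to B$ induces a positive homomorphism $K(f)$, which sends $u_A$ to an element below $u_B$.

\begin{lemma}\label{lift}
Let $A$ and $B$ be matricial.
\begin{enumerate}
\item[(i)] Every positive $\theta\colon K(A)\to K(B)$ with $\theta(u_A)\le u_B$ is induced by a graded homomorphism.
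\item[(ii)] If $K(f)=K(f')$, then $f$ and $f'$ are conjugate by an invertible $v\in B_e$, with $v^*=v^{-1}$ in case \emph{(I)}.
\item[(iii)] If $P$ is free and $u\in1_0P^+$ has a nonzero component in each free summand, then $(P,u)\cong(K(C),u_C)$ for some matricial $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $X\mapsto(-\ot_AX)$ is a bijection from $V(A,B)$ onto the set of positive homomorphisms $K(A)\to K(B)$. This is clear for $A=A_\tau$, and it passes to equivalent algebras and to direct sums.

(i) Let $X$ correspond to $\theta$. By hypothesis, $B\cong X\oplus Y$ as correspondences from $\FF$ to $B$. By Lemma \ref{forms}, we may take this to be an isometry onto the orthogonal sum. Letting $A$ act as zero on $Y$, we obtain a degree-preserving homomorphism $f\colon A\to\End_B(B)=B$ with $f(1)B\cong X$. It respects $*$, because left multiplication by $b^*$ is adjoint to left multiplication by $b$.

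(ii) We have $f(1)B\cong f'(1)B$ as bimodules. By cancellation, $(1-f(1))B\cong(1-f'(1))B$ as graded right modules. Choose both isomorphisms to be isometries. Their sum is left multiplication by the required element $v$.

(iii) We may assume that $P=\Lambda1_\tau$ and $u=[X]$. Take $C=\End_{A_\tau}(X)$, with its natural grading and the adjoint involution. By \eqref{eq:free}, $X$ is a progenerator over $A_\tau$. So it is an equivalence between $C$ and $A_\tau$, with inverse $X^\vee$, and it sends $u_C$ to $u$.
\end{proof}

Now let $R$ be graded and locally semisimple. By Theorem \ref{local}, its matricial graded subalgebras $B$ form a directed system with union $R$. Set
\[
K(R)=\varinjlim K(B),\qquad \Sigma(R)=\{x\in K(R)\;|\;0\le x\le u_B\mbox{ for some }B\}.
\]
In case (P), $1_0K(R)$ is the graded Grothendieck group $K_0^{\mathrm{gr}}(R)$. If $G$ is abelian, the other groups $1_\tau K(R)$ are $K_0^{\mathrm{gr}}(D^{\op}\ot R)$, where $D$ ranges over the finite-dimensional graded division algebras.

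\begin{theorem}\label{iso}
Two graded locally semisimple algebras $R$ and $R'$ of countable dimension are isomorphic if and only if there is an isomorphism of ordered modules $\theta\colon K(R)\to K(R')$ with $\theta(\Sigma(R))=\Sigma(R')$.
\end{theorem}

\begin{proof}
Necessity is clear. Given $\theta$, let $B_1\subset R$ be matricial. Since $K(B_1)$ is free, the map $K(B_1)\to K(R')$ given by $\theta$ lifts to a positive map into some $K(B_1')$. For $B_1'$ large enough, the image of $u_{B_1}$ is below $u_{B'_1}$. By Lemma \ref{lift}(i), the lift is induced by some $f_1\colon B_1\to B'_1$. In the same way $\theta^{-1}$ gives $f'_1\colon B'_1\to B_2$, with $B_1\subset B_2\subset R$. Since $K(B_1)$ is finitely generated, we can enlarge $B_2$ so that $f'_1f_1$ and the inclusion induce the same map $K(B_1)\to K(B_2)$. By Lemma \ref{lift}(ii), after conjugating $f'_1$ we may assume that $f'_1f_1$ is the inclusion. This does not change $K(f'_1)$.

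Continue back and forth, choosing the $B_n$ and $B'_n$ to exhaust $R$ and $R'$. We obtain graded homomorphisms for which all $f'_nf_n$ and $f_{n+1}f'_n$ are inclusions. They define mutually inverse isomorphisms.
\end{proof}

\subsection{Classification of $G$-gradings}

\begin{df}\label{df:dim}
An ordered module $M$ is a {\em dimension module} if, for every relation $\sum_pa_px_p=0$ with $x_p\in1_{\tau_p}M^+$ and $a_p\in\Lambda1_{\tau_p}$, there are finitely many $y_q\in1_{\sigma_q}M^+$ and $c_{pq}\in1_{\tau_p}\Lambda^+1_{\sigma_q}$ such that
\[
x_p=\sum_qc_{pq}y_q\;\mbox{ for all }p\qquad\mbox{and}\qquad\sum_pa_pc_{pq}=0\;\mbox{ for all }q.
\]
A {\em scale} is a nonempty upward directed set $\Sigma\subset1_0M^+$ such that $0\le x\le s\in\Sigma$ implies $x\in\Sigma$, and every element of $M^+$ is below $as$ for some $a\in\Lambda^+$ and $s\in\Sigma$.
\end{df}

\begin{lemma}\label{Shen}
A countable ordered module is a dimension module if and only if it is the direct limit of a sequence of free ordered modules and positive homomorphisms.
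\end{lemma}

\begin{proof}
The condition says the following: given a positive map $P\to M$ with $P$ free, and an element $a$ of its kernel, there is a factorization into positive maps $P\to P'\to M$ with $P'$ free and $a\mapsto0$ in $P'$. Direct limits of free modules have this property. Conversely, we construct $P_1\to P_2\to\cdots$ with compatible positive maps to $M$. At each step we annihilate one more element of one of the kernels obtained so far, and we add a free summand whose generator goes to one more element of $\bigcup_\tau1_\tau M^+$. There are countably many such tasks, so we can arrange to perform them all. The limit is then $M$.
\end{proof}

\begin{theorem}\label{range}
The pairs $(K(R),\Sigma(R))$, for graded locally semisimple $R$ of at most countable dimension, are exactly the countable dimension modules with a scale.
\end{theorem}

\begin{proof}
By Lemma \ref{Shen}, $K(R)$ is a dimension module. A correspondence $X$ from $A_\sigma$ to $B$ is a quotient of $X\ot_\FF B$, whose class lies in $\Lambda^+u_B$. So $\Sigma(R)$ is a scale.

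Conversely, let $M=\varinjlim P_n$ have a scale $\Sigma$, and choose an increasing cofinal sequence $s_n$ in $\Sigma$. After passing to a subsequence of the $P_n$, we can represent $s_n$ by $u_n\in1_0P_n^+$ so that the image of $u_n$ is below $u_{n+1}$. Let $P'_n$ be the sum of the free summands in which $u_n$ has a nonzero component. Products of nonzero composable correspondences are nonzero, so $P'_n$ maps into $P'_{n+1}$. Each element of $M^+$ is below some $as_n$ and therefore comes from some $P'_m$. Thus $M=\varinjlim P'_n$.

By Lemma \ref{lift}, the pairs $(P'_n,u_n)$ and the maps between them are realized by matricial algebras $B_n$ and graded homomorphisms $B_n\to B_{n+1}$. Let $R$ be their limit. The kernel of $B_n\to R$ is annihilated at a finite stage, so replacing the $B_n$ by their images in $R$ does not change $\varinjlim K(B_n)$. Hence $R$ has invariant $(M,\Sigma)$.
\end{proof}

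It remains to recognize the underlying ungraded algebra. Write $K^\flat$ and $\Sigma^\flat$ for the invariants defined by the trivial group. The group $\Phi=\bigoplus_\tau K^\flat(A_\tau)$ is a $(\Lambda_{\{e\}},\Lambda_G)$-bimodule. For a scaled dimension module, let $(M,\Sigma)^\flat$ be the module $\Phi\ot_{\Lambda_G}M$, with the cone generated by the tensors of positive elements. Its scale consists of the positive elements below some $[\FF]\ot s$, $s\in\Sigma$. Tensor product of correspondences gives a natural map $\Phi\ot K(B)\to K^\flat(B)$. It is an order isomorphism for $B=A_\tau$, hence for all matricial $B$, and hence for their limits. We obtain:

\begin{corollary}\label{assoc}
Let $R$ be a locally semisimple algebra of countable dimension, with an involution in case \emph{(I)}. The isomorphism classes of $G$-gradings on $R$ are in bijection with the isomorphism classes of countable scaled dimension modules $(M,\Sigma)$ over $\Lambda_G$ such that $(M,\Sigma)^\flat\cong(K^\flat(R),\Sigma^\flat(R))$.\qed
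\end{corollary}

\begin{remark}
In case (P), the gradings on the finitary algebra $M_\infty(\FF)$ have $M=\Lambda1_\tau$. A scale of this module is a nonzero function $G/T\to\{0,1,\ldots,\infty\}$, which is the function $\kappa$ of \cite{BBK}. If $G$ is torsion-free, there is only one type and $\Lambda_G=\ZZ G$. So the scaled ordered module $K_0^{\mathrm{gr}}$ alone classifies all $G$-gradings in that case.
\end{remark}

\section{Gradings by finite groups}\label{sFinite}

In this section $G$ is finite, so $\Lambda$ has finite rank. For the algebras that interest us, we will replace Definition \ref{df:dim} by ordinary flatness.

\subsection{Preliminary results}

Let $\langle X,Y\rangle$ be the dimension of the space of bimodule maps $X\to Y$. This extends to an inner product on $\RR\ot\Lambda$ for which the basis is orthogonal. We have $d(a^\vee)=d(a)$, and adjunction gives
\begin{equation}\label{eq:Frob}
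\langle ax,y\rangle=\langle x,a^\vee y\rangle,\qquad\langle xa,y\rangle=\langle x,ya^\vee\rangle.
\end{equation}
In particular, $b^\vee b\ge1_\tau$ for every basis element $b\in\Lambda1_\tau$.

\begin{df}
A {\em frame} $\Gamma$ consists of types $\tau_1,\ldots,\tau_r$, with repetitions allowed, and nonempty sets $\Gamma_{ij}$ of basis elements of $1_{\tau_i}\Lambda1_{\tau_j}$, such that $\Gamma_{ij}^\vee=\Gamma_{ji}$ and $\Gamma_{ij}\Gamma_{jk}\subset\ZZ\Gamma_{ik}$. We write $\ZZ\Gamma$ for the ring of $r\times r$ matrices with $(i,j)$-entry in $\ZZ\Gamma_{ij}$, and $1_i$ for its diagonal idempotents.
\end{df}

The ring $\Lambda$ itself comes from the {\em full frame}, which consists of all types and all basis elements. Definition \ref{df:dim} and Lemma \ref{Shen} apply verbatim to $\ZZ\Gamma$. For a dimension module $M$ over $\ZZ\Gamma$, put
\[
\Ind M=(\Lambda1_{\tau_1}\oplus\cdots\oplus\Lambda1_{\tau_r})\ot_{\ZZ\Gamma}M,
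\]
with the cone generated by the tensors of positive elements. Induction preserves free ordered modules and direct limits, so $\Ind M$ is a dimension module when $M$ is countable.

For $S\subset\Gamma_{ij}$, put $\omega_S=\sum_{b\in S}d(b)\,b/\langle b,b\rangle$, and write $\omega_{ij}$ when $S=\Gamma_{ij}$. Then $\langle\omega_{ij},x\rangle=d(x)$ for $x\in\RR\Gamma_{ij}$, so \eqref{eq:Frob} gives
\begin{equation}\label{eq:Haar}
a\,\omega_{jk}=d(a)\,\omega_{ik},\qquad\omega_{ki}\,a=d(a)\,\omega_{kj}\qquad\mbox{for all}\quad a\in\RR\Gamma_{ij}.
\end{equation}
Call an element of $\RR\Gamma_{ij}$ {\em strictly positive} if all its coefficients are positive. By \eqref{eq:Haar}, it remains so after multiplication by a composable element of $\Gamma$.

\begin{lemma}\label{growth}
Let $S\subset\Gamma_{ij}$, $T\subset\Gamma_{ik}$ and $0\ne c\in\RR_{\ge0}\Gamma_{jk}$ satisfy $Sc\subset\RR T$. Then $d(\omega_S)\le d(\omega_T)$. If equality holds, then $\omega_Sc=d(c)\omega_T$ and $(\Gamma_{ij}\setminus S)c\subset\RR(\Gamma_{ik}\setminus T)$. The same is true for multiplication on the left.
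\end{lemma}

\begin{proof}
The element $\omega_Sc$ is supported in $T$ and is below $\omega_{ij}c=d(c)\omega_{ik}$. So $\omega_Sc\le d(c)\omega_T$, and we apply $d$. In the case of equality, subtract $\omega_Sc=d(c)\omega_T$ from $\omega_{ij}c=d(c)\omega_{ik}$.
\end{proof}

There are only finitely many nonzero idempotents $\veps\in\RR_{\ge0}\Gamma_{jj}$. Indeed, $d(\veps)=1$, and if $H$ is the support of $\veps$, then $\omega_H\veps=\omega_H$ by the lemma. Take the largest $t$ with $\veps'=\veps-t\omega_H\ge0$, and let $S\subsetneq H$ be the support of $\veps'$. Since $\veps'\veps=\veps'$, any $b\in S$ would satisfy $bH\subset\RR S$, contrary to the lemma. So $\veps=\omega_H/d(\omega_H)$.

\subsection{Classification by flat modules}

\begin{df}
A {\em datum} $(\Gamma,\veps,M,\rho)$ consists of a frame $\Gamma$, a nonzero idempotent $\veps\in\RR_{\ge0}\Gamma_{jj}$ for some $j$, a countable flat left $\ZZ\Gamma$-module $M$, and a homomorphism $\rho\colon M\to\RR\Gamma\veps$ with dense image. We order $M$ so that the cone of $1_iM$ consists of $0$ and all $x$ with $\rho(x)$ strictly positive. Two data are {\em isomorphic} if their frames agree after renumbering, and there are an isomorphism $M\to M'$ and an isomorphism of ordered modules $\RR\Gamma\veps\to\RR\Gamma\veps'$ that intertwine $\rho$ and $\rho'$.
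\end{df}

\begin{theorem}\label{finite}
Let $G$ be finite.
\begin{enumerate}
\item[(i)] For every datum, $\Ind M$ is a countable dimension module.
\item[(ii)] Let $R$ be a graded algebra without minimal one-sided ideals. Suppose that, disregarding the grading, $R$ is the union of an increasing sequence of finite-dimensional simple algebras (involution simple in case \emph{(I)}). Then $K(R)\cong\Ind M$ for a datum canonically attached to $K(R)$, with $r\le\operatorname{rank}\Lambda$. Two such ordered modules $K(R)$ are isomorphic if and only if their data are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \emph{(i)}]
We verify Definition \ref{df:dim} for $M$ over $\ZZ\Gamma$. Let $\sum_pa_px_p=0$ with $x_p\in1_{i_p}M^+$. We may assume that all $x_p\ne0$, and we regard $x=(x_p)$ as a column. A {\em solution of index $k$} is a column $c$ with $c_p\in\RR\Gamma_{i_pk}$ and $\sum_pa_pc_p=0$.

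The solutions of index $j$ form a rational subspace that contains the strictly positive column $\rho(x)$. So this subspace has a basis $c^1,\ldots,c^l$ of strictly positive integral solutions such that $\rho(x)$ has positive coordinates in this basis. Multiplying $c^1$ on the right by elements of $\Gamma$, we get strictly positive integral solutions of every index. Hence every integral solution is a difference of two strictly positive ones. By the equational criterion for flatness, we can therefore extend our list to strictly positive integral solutions $c^1,\ldots,c^s$, of indices $k_1,\ldots,k_s$, such that
\[
x=\sum_{q=1}^sc^qy_q\quad\mbox{for some}\quad y_q\in1_{k_q}M.
\]
It remains to make the $y_q$ positive.

For small $t>0$, we have
\[
\rho(x)-t\sum_{q=1}^sc^q\omega_{k_qj}=\sum_{q=1}^lt_qc^q\quad\mbox{with}\quad t_q>0.
\]
The left-hand side is unchanged by right multiplication by $\veps$. Put $w_q=t\omega_{k_qj}+t_q\veps$ for $q\le l$, and $w_q=t\omega_{k_qj}$ for $q>l$. Then the $w_q$ are strictly positive, lie in $\RR\Gamma\veps$, and satisfy $\rho(x)=\sum_qc^qw_q$.

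The column $z=w-\rho(y)$ solves the integral linear system $\sum_qc^qz_q=0$. So $z=\sum_\nu\alpha_\nu z^\nu$, where $\alpha_\nu\in\RR$ and the $z^\nu$ are integral solutions of that system. Since $z=z\veps$, we also have $z=\sum_\nu z^\nu(\alpha_\nu\veps)$. By density, choose $v_\nu\in1_jM$ with $\rho(v_\nu)$ close to $\alpha_\nu\veps$, and put $y'=y+\sum_\nu z^\nu v_\nu$. Then $x=\sum_qc^qy'_q$, and $\rho(y')$ is close to $w$. So all $y'_q$ are positive.
\end{proof}

For (ii), we use three standard facts about {\em dimension groups}, that is, direct limits of the ordered groups $\ZZ^n$ (see \cite{EHS} and \cite[Chapters 2, 4 and 14]{Go}). The positive real functionals on a dimension group form a lattice cone. A nonzero element of a simple dimension group is positive if and only if every state takes a positive value on it. A simple dimension group that is not cyclic has dense image in the space of continuous affine functions on its state space.

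\begin{proof}[Proof of \emph{(ii)}]
Write $K=K(R)=\varinjlim P_n$, where $P_n=K(B_n)$ and the $B_n$ are as in Lemma \ref{chain}. The connecting maps are right multiplications by matrices all of whose entries are nonzero. So each basis element of $P_n$ is nonzero in $K$. Moreover, if $0\ne x\in K^+$, then every element of $K^+$ is below some element of $\Lambda^+x$.

\smallskip
{\em Step 1: blocks.} Let $I$ be a face of $1_\sigma K^+$, that is, a submonoid such that $0\le y\le x\in I$ implies $y\in I$. For a free summand $\Lambda1_\tau$ of $P_n$, let $S$ be the set of basis elements of $1_\sigma\Lambda1_\tau$ that map into $I$. By Lemma \ref{growth} for the full frame, $d(\omega_S)$ does not exceed the corresponding number for any summand of $P_{n+1}$. These numbers take finitely many values, so for large $n$ they all equal a constant $|I|$. By the case of equality, the complements of the sets $S$ are then also preserved by the connecting maps. Thus $1_\sigma K^+=I\oplus I'$ for another face $I'$.

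The number $|I|$ is strictly increasing in $I$. So $1_\sigma K^+$ is a finite direct sum of minimal nonzero faces, which we call {\em blocks}. Each block is the cone of a simple dimension group. For large $n$, each basis element of $P_n$ maps into a block, and each free summand has a basis element in each block. In particular, there are at most $\operatorname{rank}\Lambda$ blocks in all.

No block is cyclic. Otherwise its generator would be represented, for all large $n$, by a single basis element $X_n$ of $P_n$. A simple graded $B_n$-module $Y$ has ungraded length at most $|G|$, since its endomorphism algebra has dimension at most $|G|$. As $X_n$ is a sum of at most two quotients of bimodules $A_\sigma\ot Y$, its length over $B_n$ is bounded. This length is nondecreasing in $n$, hence eventually constant. So there is an idempotent $p$ with $pB_n$ simple for all large $n$, and $pR$ is a minimal right ideal, contrary to the hypothesis.

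\smallskip
{\em Step 2: the frame and the module.} Call a block $I\subset1_\tau K^+$ {\em admissible} if $bI$ lies in a single block for each basis element $b\in\Lambda1_\tau$. It suffices to test this on one nonzero element of $I$, since its multiples dominate all of $I$. So, for large $n$, the free generators of $P_n$ lie in admissible blocks. List the admissible blocks as $I_i\subset1_{\tau_i}K^+$, $1\le i\le r$, and let $\Gamma_{ij}$ be the set of basis elements $b\in1_{\tau_i}\Lambda1_{\tau_j}$ with $bI_j\subset I_i$.

These sets are nonempty by the first paragraph of the proof, and clearly $\Gamma_{ij}\Gamma_{jk}\subset\ZZ\Gamma_{ik}$. If $b\in\Gamma_{ij}$ and $0\ne x\in I_j$, then $b^\vee(bx)\ge x$, so $b^\vee\in\Gamma_{ji}$. Thus $\Gamma$ is a frame, and $M=\bigoplus_i(I_i-I_i)$ is an ordered $\ZZ\Gamma$-module.

Let $x\in I_i$ and $y\in I_j$ be free generators of $P_n$ and $P_{n+1}$. A basis element $b$ that occurs in the corresponding matrix entry satisfies $by\le x$, so $b\in\Gamma_{ij}$. Hence the system $(P_n)$ is induced from a system $(Q_n)$ of free ordered $\ZZ\Gamma$-modules. The group $1_iQ_n$ is spanned by exactly those basis elements of $P_n$ that map into $I_i$. Therefore $M=\varinjlim Q_n$. In particular, $M$ is flat and $K=\Ind M$.

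\smallskip
{\em Step 3: states.} Call a positive functional $f$ {\em invariant} if $f(ax)=d(a)f(x)$ for composable $a$ and $x$. On a free module it is given by arbitrary nonnegative values on the generators. So $K$ and $M$ have the same invariant functionals. We claim that these are all proportional.

On $1_\sigma K(B_n)$, an invariant functional has the form
\[
X\mapsto(\dim A_\sigma)^{-1/2}\sum\nolimits_Cc_C\dim(XC),
\]
where $C$ runs over the components of $B_n$. Consider the functional $Y\mapsto\sum_Cc_C\dim(YC)$ on the ungraded group $K_0(B_n)$. By \eqref{eq:free}, the pullback of the next such functional to $K_0(C)$ is proportional to dimension. The two agree at $Y=C$, so they coincide on $K_0(C)$. We obtain a $*$-invariant functional on $K_0(R)$ that determines $f$. Such functionals are unique up to a scalar for a finite-dimensional (involution) simple algebra, and hence for $R$. The claim follows.

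For a nonzero positive functional $\vphi$ on $1_iM$, put $\bar\vphi(x)=\vphi(\omega_{ik}x)$ for $x\in1_kM$. By \eqref{eq:Haar}, $\bar\vphi$ is invariant. Since $\langle1_i,1_i\rangle\le2$, we have $\vphi\le2\bar\vphi$ on $1_iM^+$. So a nonzero invariant $f$ exists, and we fix it. Let $\vphi_1,\ldots,\vphi_m$ be distinct extremal functionals on $1_iM$, normalized by $\bar\vphi_l=f$. They are pairwise disjoint in a lattice cone, so $\sum_l\vphi_l\le2f$. Averaging again gives $m\le2d(\omega_{ii})$.

Thus $1_iM$ has finitely many extremal states. Evaluation at them gives a map $\rho\colon1_iM\to W_i=\RR^{m_i}$. Its image is dense, and a nonzero $x$ is positive if and only if all coordinates of $\rho(x)$ are positive. Since the elements of $\Gamma$ act on positive functionals, $W=\bigoplus_iW_i$ is an ordered $\RR\Gamma$-module and $\rho$ is a homomorphism. The functional $f$ factors through $W$ and is positive on $W^+\setminus\{0\}$.

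\smallskip
{\em Step 4: the idempotent.} For large $n$, the map $\RR\ot Q_n\to W$ is onto. By \eqref{eq:Frob}, the orthogonal complement of its kernel is a submodule, so the map has a module section $\theta$. Fix $0\ne x\in1_1M^+$, and put $E(w)=f(w)\,\omega_{i1}\rho(x)$ for $w\in W_i$. Then $E$ is a module endomorphism of $W$, and it sends each nonzero $w\in W_i^+$ to a vector with positive coordinates.

Let $t>0$, and let $w$ be a coordinate vector of $W_i$. The element $\theta(w+tEw)$ dominates a rational vector whose image in $W_i$ has positive coordinates. So it becomes positive in $\RR\ot Q_m$ for large $m$. Hence $\id+tE$ is a sum of maps $\alpha\beta$, where
\[
\beta\colon W\to\RR\Gamma1_j\quad\mbox{and}\quad\alpha\colon\RR\Gamma1_j\to W
\]
are nonzero positive homomorphisms and $j$ may vary. Applying $f$ shows that every such $\alpha\beta$ is nonzero. The products with $\|\alpha\|=\|\beta\|=1$ therefore form a compact set of nonzero nonnegative matrices, and the convex cone they generate is closed. Letting $t\to0$, we see that $\id$ is also a sum of such products.

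Any one of these summands $\alpha\beta$ is a diagonal matrix. The functional $f\alpha\beta$ is invariant, hence proportional to $f$, so this matrix is scalar. After rescaling, $\alpha\beta=\id$. Then $\beta\alpha$ is right multiplication by a nonnegative idempotent $\veps$, and $\beta$ is an isomorphism of ordered modules $W\to\RR\Gamma\veps$. Since $\omega_{ij}\in\RR\Gamma\veps$, the order units of $1_i\RR\Gamma\veps$ are its strictly positive elements. So $(\Gamma,\veps,M,\beta\rho)$ is a datum that defines the given order on $M$.

Finally, $\Gamma$, $M$, $W$ and $\rho$ were defined in terms of the ordered module $K$ alone, and they determine it. This proves the last assertion.
\end{proof}

\begin{remark}\label{scales}
The scales in (ii) are easy to list. Step 3, applied to the full frame, shows that every block has finitely many extremal states $\vphi$. A scale is a nonzero direct sum, over the blocks $I$ of $1_0K^+$, of sets of one of the forms
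\[
\{x\in I\;|\;x\le u\},\qquad\{x\in I\;|\;\vphi(x)<\delta_\vphi\mbox{ for all }\vphi\},
\]
where $u\in I$ and $0<\delta_\vphi\le\infty$. Indeed, if $\Sigma\cap I$ has no largest element, then it has the second form with $\delta_\vphi=\sup\vphi(\Sigma\cap I)$. Conversely, sets of the second form are directed by density.
\end{remark}

\section{Lie isomorphisms}\label{sHom}

For an algebra $R$ with involution, let $\cL(R)$ be the derived algebra of its Lie algebra of skew-symmetric elements. We call $R$ an {\em envelope} if it is locally semisimple, involution simple and of countably infinite dimension.

Every diagonal locally simple Lie algebra $\bigcup_n\frg_n$ is $\cL(R)$ for an envelope $R$. Indeed, let $V_n$ be the natural $\frg_n$-module, and let $B_n$ be the associative algebra generated by $\frg_n$ in $\End(V_n\oplus V_n^*)$. It has an involution equal to $-\id$ on $\frg_n$. For large $n$, it is involution simple and $\cL(B_n)=\frg_n$. Diagonality means that $\frg_n\to\frg_{n+1}$ extends to $B_n\to B_{n+1}$, and we take $R=\varinjlim B_n$.

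\begin{proposition}\label{extend}
Let $R$ and $R'$ be envelopes. Then $\cL(R)$ is simple and generates $R$. Every isomorphism $\psi\colon\cL(R)\to\cL(R')$ extends uniquely to an isomorphism of algebras with involution $R\to R'$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{chain} with the trivial grading. Since $B_n$ embeds in each component of $B_{n+1}$, we may assume that all matrix factors of all $B_n$ have size at least $14$. For $B=B_n$, the algebra $\cL(B)$ is a direct sum of classical simple algebras $\frg_i$. The simple $B$-modules are their natural and conatural modules. These are nontrivial, simple and pairwise nonisomorphic over $\cL(B)$. Hence $B$ is the quotient of the augmentation ideal of the universal enveloping algebra of $\cL(B)$ by the annihilator of these modules. In particular, $\cL(R)$ generates $R$. It is simple because each $\frg_i$ generates $\cL(B_{n+1})$ as an ideal.

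Choose a member $C$ of a similar chain for $R'$ with $\psi(\cL(B))\subset\cL(C)$. Let $W$ be the natural module of a simple ideal of $\cL(C)$, and let $U=\bigotimes_iU_i$ be a simple $\cL(B)$-submodule of $W$. We claim that $U$ is trivial, or is a natural or conatural module of one $\frg_i$.

Let $h_i\in\frg_i$ act on the natural module with eigenvalues $1$ and $-1$, each of multiplicity $6$, and with eigenvalue $0$ otherwise. Take $h_i$ diagonal and dominant, and put $h=\sum_ih_i$. Since $h^3=h$ in $R$, the eigenvalues of $\ad h$ on $\cL(R)$ lie in $\{0,\pm1,\pm2\}$. So the same holds for $\ad\psi(h)$ on $\cL(C)$.

Let $(\lambda_1,\lambda_2,\ldots)$ be the highest weight of $U_i$ in the usual coordinates. The largest eigenvalue $m_i$ of $h_i$ on $U_i$ is $\lambda_1+\cdots+\lambda_6$, minus the sum of the last six coordinates in type $A$. If $U_i$ is nontrivial, then $m_i\ge1$, with equality only for the natural and conatural modules. So we must show that $m=\sum_im_i$ is at most $1$.

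Since $h$ is conjugate to $-h$, both $m$ and $-m$ are eigenvalues on $U$. Hence $2m$ is an eigenvalue on $\Sl(W)$ and on $\Sp(W)\cong S^2W$. It is also an eigenvalue on $\So(W)\cong\bigwedge^2W$, unless the $m$-eigenspace of $U$ has dimension $1$. In that exceptional case, each highest weight is invariant under permutations of the first six coordinates, and also of the last six in type $A$. If $U$ is nontrivial, this forces $m\ge3$. Applying a root vector to the highest weight vector gives a second eigenvalue that is at least $m-2$. Then $\bigwedge^2W$ has an eigenvalue at least $2m-2\ge4$, which is impossible. The claim is proved.

It follows that $\psi$ extends uniquely from $\cL(B)$ to a homomorphism $B\to C$. The extension respects $*$, since it does so on generators. These extensions are compatible and define a homomorphism $R\to R'$. The same construction for $\psi^{-1}$ gives its inverse.
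\end{proof}

\section{Gradings on diagonal Lie algebras}\label{sLie}

\subsection{The classification}

Let $R$ be an envelope, and let $\cL=\cL(R)$ be graded by an abelian group $G$. Let $R_g$ be the span of the products of homogeneous elements of $\cL$ whose degrees multiply to $g$. These subspaces are stable under $*$, and they span $R$. By Proposition \ref{extend}, the action of a character $\chi$ on $\cL$ extends to $R$, where it multiplies $R_g$ by $\chi(g)$. Hence the sum of the $R_g$ is direct. We have obtained a grading on $(R,*)$, and it is the only one that restricts to the given grading on $\cL$. Put $K(\cL)=K(R)$ and $\Sigma(\cL)=\Sigma(R)$, computed in case (I).

\begin{theorem}\label{main}
Let $\FF$ be an algebraically closed field of characteristic zero, and let $G$ be a countable abelian group. Let $\cL$ be a diagonal locally simple Lie algebra with its envelope $R$ or, more generally, let $\cL=\cL(R)$ for any envelope $R$.
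\begin{enumerate}
\item[(i)] Two $G$-gradings on $\cL$ are isomorphic if and only if their scaled ordered $\Lambda_G$-modules $(K(\cL),\Sigma(\cL))$ are isomorphic.
\item[(ii)] The modules that occur are exactly the countable scaled dimension modules $(M,\Sigma)$ with $(M,\Sigma)^\flat\cong(K^\flat(R),\Sigma^\flat(R))$.
\item[(iii)] Suppose $G$ is finite and $\cL$ is a diagonal locally simple Lie algebra other than $\Sl(\infty)$, $\So(\infty)$ and $\Sp(\infty)$. Then in \emph{(ii)} one may replace ``dimension modules'' by ``modules induced from a datum'', and the scales are those of Remark \ref{scales}.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that restriction is a bijection from the gradings on $(R,*)$ onto those on $\cL$. By Proposition \ref{extend}, it preserves and reflects isomorphism. So (i) and (ii) follow from Corollary \ref{assoc}. If $R$ has a minimal one-sided ideal, then it is $M_\infty(\FF)$ or a product of two copies of it \cite[Section 3.4]{BBK}, and $\cL$ is finitary. So (iii) follows from Theorem \ref{finite}.
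\end{proof}

\subsection{The case of $\Sl(2^\infty)$ and $\ZZ_2$}

Let $A=M_{2^\infty}(\FF)$, so that $\Sl(2^\infty)=[A,A]$. The normalized trace identifies $K_0(A)$ with $\ZZ[\frac12]$.

\begin{corollary}\label{Z2}
The following is a complete list, without repetitions, of the isomorphism classes of $\ZZ_2$-gradings on $\Sl(2^\infty)$:
\begin{enumerate}
\item[(a)] the grading defined by the negative of the transpose;
\item[(b)] for each dyadic rational $t\in[0,\frac12]$, the grading defined by conjugation by $2p-1$, where $p\in A$ is an idempotent of normalized trace $t$;
\item[(c)] one grading for each isomorphism class of triples $(Y,y,\pm\lambda)$, where $Y$ is a countable torsion-free $\ZZ[\frac12]$-module, $y\in Y$, and $\lambda\colon Y\to\RR$ is a homomorphism, given up to sign, with $|\lambda(y)|<1$.
\end{enumerate}
If $Y$ has rank at least $2$, then the grading in \emph{(c)} is not a direct limit of gradings on finite-dimensional simple Lie algebras.
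\end{corollary}

\begin{proof}
The envelope is $A\times A^{\op}$. By Proposition \ref{extend}, the automorphism that defines the grading comes either from an automorphism of $A$ of order at most $2$, or from the negative of an involution of $A$.

We first show that all involutions of $A$ are conjugate, using case (I) with the trivial group. The cone of $1_\sigma K(A)$ embeds in the cone of $K_0(A_\sigma^{\op}\ot A)$. Its image consists of self-dual classes and contains all classes $x+x'$, where $x'$ is the dual of $x$. By $2$-divisibility, the image is the set of all positive self-dual classes. Every involution acts trivially on $K_0(A)$, so the invariant does not depend on the involution. Theorem \ref{iso} now gives (a).

Next consider case (P) with $G=\ZZ_2$. The types are $A_0=\FF$ and $A_1=\FF G$. The ring $\Lambda$ has the basis $1_0,s_0,1_1,s_1,a,b$, where $s_i\in1_i\Lambda1_i$, $a\in1_1\Lambda1_0$ and $b\in1_0\Lambda1_1$, with
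\[
s_i^2=1_i,\quad as_0=s_1a=a,\quad s_0b=bs_1=b,\quad ba=1_0+s_0,\quad ab=1_1+s_1.
\]
Taking dual spaces identifies the invariants of $A$ and $A^{\op}$, because the resulting automorphism of $\Lambda$ fixes $1_0$ and $1_1$, and hence each basis element. So $A\cong A^{\op}$ as graded algebras, and it suffices to classify the gradings on $A$.

Let $K=K(A)$. Graded $(\FF G,B)$-bimodules correspond to ungraded $B$-modules, so $1_1K=K_0(A)=\ZZ[\frac12]$. Here $a$ forgets the grading, and $s_1$ acts trivially. Thus $ab$ is bijective on $1_1K$. It follows that $1_0K=\ZZ[\frac12]\oplus Y$, where $a$ is the first projection and $s_0(q,z)=(q,-z)$. The equality $\ker a=(1_0-s_0)1_0K$ holds for free modules and hence for $K$. So the torsion-free group $Y$ satisfies $Y=2Y$. The largest element of the scale is $(1,y)$ for some $y\in Y$.

Suppose $1_0K^+$ has more than one block. By Step 1 of the proof of Theorem \ref{finite}, there are two blocks, and for large $n$ all free summands of $P_n$ are $\Lambda1_0$. Choose their generators in the first block. Then the connecting matrices have entries in $\ZZ1_0$, so $K=\Lambda1_0\ot\ZZ[\frac12]$ with the coordinatewise order. The scale is determined by an element $t1_0+(1-t)s_0$, up to $t\leftrightarrow1-t$. This gives (b).

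Suppose $1_0K^+$ is a single block. Then the frame is full. Density excludes $\veps=1_1$, so $\veps$ is $1_0$ or $(1_i+s_i)/2$. Hence a nonzero $(q,z)$ is positive if and only if $q>|\lambda(z)|$, for a homomorphism $\lambda\colon Y\to\RR$ that is nonzero exactly when $\veps=1_0$. The order determines $\lambda$ up to sign. So the invariant amounts to a triple as in (c).

Conversely, every such triple comes from a datum. The module is flat because it is torsion-free over
\[
\Lambda[\tfrac12]\cong M_2(\ZZ[\tfrac12])\times\ZZ[\tfrac12]\times\ZZ[\tfrac12],
\]
and $\rho$ has dense image by $2$-divisibility. Theorems \ref{finite}(i) and \ref{range} produce a graded algebra whose ungraded invariant is $\ZZ[\frac12]$ with the scale $[0,1]$. By Theorem \ref{iso} for the trivial group, this algebra is $A$.

Finally, in case (c) we have $K_0(A_e)=1_0K$, so $A_e/[A_e,A_e]$ has dimension $1+\operatorname{rank}Y$. The component $\cL_e$ has codimension $1$ in $A_e$ and contains $[A_e,A_e]$. Hence $\dim\cL_e/[\cL_e,\cL_e]\ge\operatorname{rank}Y$. For a $\ZZ_2$-grading on a finite-dimensional simple Lie algebra this dimension is at most $1$, and the bound passes to direct limits.
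\end{proof}

\end{document}
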